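# Passive Interfaces for Controlling Cryogenic Qubits at the Thermal Energy Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

Every qubit in a cryogenic processor must be told which gate to perform, and the energy of that signal limits how many qubits one refrigerator can support. With conventional pulses from a source at temperature $T$, a gate of error $\varepsilon$ costs of order $k_BT/\varepsilon$.

We prove that no multiplexing scheme or pulse shape removes this scaling from a memoryless link, wired or wireless. We then construct an interface that does remove it. It uses one shared drive, one passive filter per qubit and no active cryogenic electronics.

In a large register, the total signal energy per independently selected gate is $(1+o(1))\,k_BT\ln(1/\varepsilon)$. We show that this is optimal, including the leading constant, among interfaces that send each instruction as a separate waveform. The gate time grows more slowly than any power of $1/\varepsilon$. The results are theoretical, and the construction is not optimised for present hardware.

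**Keywords:** Quantum Computing, Classical Interface, Qubit, Thermal Noise, Multiplexing, Composite Pulses

## Introduction

The power needed to control each qubit is a central constraint on scaling up cryogenic quantum computers. Brennan *et al.* [1] compare five interface technologies by line count and power per qubit. Their lowest figure, below 1 nW, is assigned to single flux quantum (SFQ) logic and to wireless links. These estimates are not tied to a gate error, and they leave open how low the power can go.

Work before and since has optimised the attenuators on drive lines [2–4], demonstrated frequency-multiplexed gates [5], and excited a millikelvin resonator wirelessly [6]. An active adiabatic superconducting controller has reached an estimated 111 pW per qubit [7].

For direct analogue control, the error is inversely proportional to the pulse energy [8, 9]. Pulses cannot be shared for free on worst-case entangled inputs [10], but reusing a pulse or a quantum battery can lower the cost of repeated gates [11, 12]. Those reuse schemes take as given the switching that decides which qubit receives which gate.

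Here we count the energy of that decision as well, and determine its optimum. Writing $L=\ln(1/\varepsilon)$, we find

$$E=k_BT\left[L\pm O(\sqrt L)\right]$$

per qubit and per gate. A passive interface attains this value, while every memoryless link needs of order $k_BT/\varepsilon$. To our knowledge, neither the construction nor the bound on multiplexed links has appeared before.

## Interfacing with quantum computers

We consider $N$ two-level qubits with Pauli operators $X,Y,Z$. Hamiltonians are written as angular frequencies, in the rotating frame.

**The task.** In each clock period $\tau$, qubit $j$ receives an instruction $x_j=\pm1$ and must undergo $G_{x_j}$, where $G_\pm=e^{\mp i\pi X/4}$. Up to a common rotation, this is the choice between flipping and idling. The interface has error $\varepsilon$ if the average gate infidelity is at most $\varepsilon$ for every qubit and every instruction string. The other qubits start maximally mixed, as in simultaneous randomised benchmarking.

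**The source.** Each line or antenna carries $v(t)+\xi(t)$, where the launched energy is $\int v^2dt$. The Johnson–Nyquist noise obeys $\langle\xi(t)\xi(t')\rangle=\tfrac12k_BT\,\delta(t-t')$. The two quadratures of a carrier count as two such waves.

**The cost.** $E$ is the total energy launched per period, divided by $N$ and averaged over uniformly random instructions. The signal power per qubit is $E/\tau$. Electronics overhead, conduction along cables, readout and two-qubit gates are not included.

**The bit test.** Prepare a random eigenstate of $Z$, run the gate and measure $Y$. An ideal gate reveals $x_j$. A real gate fails to do so with probability at most its process infidelity, which is at most $3\varepsilon/2$.

### Conventional qubit control

Suppose a resonant wave $v$ produces Rabi frequency $cv$. A square $\pi/2$ pulse then needs $c^2E\tau=\pi^2/4$. Noise in the two quadratures adds a rotation of total variance $k_BTc^2\tau$, and the error is one sixth of this to leading order. Hence

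$$E\simeq\frac{\pi^2k_BT}{24\,\varepsilon}.\tag{1}$$

The coupling $c$ cancels, so removing attenuators or replacing a cable by a beam does not lower this floor. At 300 K and $\varepsilon=10^{-4}$, one such pulse every 25 ns requires 0.7 nW, which is the scale of the wireless entry in [1].

## Scaling up

### Multiplexed and wireless links

One might hope to beat (1) by letting many qubits share the same signal. We call a link *memoryless* if

$$H_j(t)=H_j^0(t)+\tfrac12\,\boldsymbol\sigma_j\cdot C_j(t)\,[\mathbf v(t)+\boldsymbol\xi(t)].$$

Here $\mathbf v$ collects any number of waves and may depend arbitrarily on all the instructions. The matrices $C_j$ and the Hamiltonians $H_j^0$ are independent of the instructions, and $H_j^0$ is supplied free of charge.

This class covers frequency, time and row–column multiplexing over spectrally flat lines, as well as beamforming and composite pulses. Channel capacity has previously been used to bound the control of a single system [13]. Our argument applies it after artificially amplifying the noise.

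**Theorem 1.** *Let $\varepsilon\le0.05$ and $s_\varepsilon=-\ln(1-6\varepsilon)$. For any $N$, every memoryless link of error $\varepsilon$ satisfies*

$$E\ge0.16\,k_BT/s_\varepsilon\simeq0.027\,k_BT/\varepsilon.$$

*Proof.* Fix a qubit, and put $\Sigma=\tfrac12k_BT\,C_jC_j^{\mathsf T}$ and $s=\int\operatorname{tr}\Sigma\,dt$. Its noise-averaged Bloch map obeys $\dot M=(A-D)M$, where $A$ is antisymmetric and $D=\tfrac12(\mathbb 1\operatorname{tr}\Sigma-\Sigma)\ge0$. Thus $M$ is a contraction and $\det M=e^{-s}$.

If $O$ is the target rotation, the infidelity is $(3-\operatorname{tr}O^{\mathsf T}M)/6$. The singular values $m_i$ of $M$ therefore satisfy $\sum(1-m_i)\le6\varepsilon$. This gives $\det M\ge1-6\varepsilon$, so $s\le s_\varepsilon$.

Now multiply the noise power by $\lambda\ge1$, keeping the same waveforms. Since $\|D\|\le\tfrac12\operatorname{tr}\Sigma$, Duhamel's formula shows that $M$ changes by at most $(\lambda-1)s/2$ in norm. The bit test then fails with probability at most

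$$3\varepsilon/2+(\lambda-1)s_\varepsilon/4\le\lambda s_\varepsilon/4.$$

Choose $\lambda=0.6/s_\varepsilon$, so that this equals $0.15$. By Fano's inequality, the $N$ tests together yield at least $N[\ln2-H_2(0.15)]>0.27N$ nats about the independent instructions, where $H_2$ is the binary entropy.

The outcomes depend on the instructions only through $\mathbf v+\sqrt\lambda\,\boldsymbol\xi$. This Gaussian channel carries at most $NE/(\lambda k_BT)$ nats, whatever its bandwidth or number of waves [14]. Hence $E\ge0.27\lambda k_BT$. ∎

Overall, multiplexing a memoryless link saves wires but improves (1) by at most a constant factor.

### Cryogenic receivers

Cryo-CMOS and SFQ controllers escape Theorem 1 because they decide which bit was sent before acting on the qubit. Any receiver is still subject to the limit on antipodal signalling. We derive this limit for a quantum field, so that it covers every carrier frequency.

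**Theorem 2.** *Suppose $x_j$ selects one of two waveforms $v_\pm$, which displace thermal modes reserved for that instruction, and nothing else depends on $x_j$. Let their mean energy be $\eta k_BT$. For any cryogenic apparatus achieving error $\varepsilon$,*

$$\eta+\sqrt{2\eta}\ge\ln\frac1{6\varepsilon}.$$

*In particular, $E\ge k_BT[L-O(\sqrt L)]$.*

*Proof.* Let $\alpha_k$ be the difference between the displacements in mode $k$, and let $y_k=\hbar\omega_k/k_BT$. Then $\sum|\alpha_k|^2y_k=\int(v_+-v_-)^2dt/k_BT\le4\eta$. The Gaussian overlap formula gives

$$\psi(u):=\ln\operatorname{tr}\rho_+^u\rho_-^{1-u}=-\sum_k|\alpha_k|^2\frac{(1-e^{-uy_k})(1-e^{-(1-u)y_k})}{1-e^{-y_k}}.$$

Therefore $\psi'(\tfrac12)=0$, and

$$\psi(\tfrac12)=-\sum|\alpha_k|^2\tanh\frac{y_k}4\ge-\eta,\qquad\psi''(\tfrac12)=\sum\frac{|\alpha_k|^2y_k^2}{\sinh(y_k/2)}\le8\eta.$$

Let $(p_a,|a\rangle)$ and $(q_b,|b\rangle)$ be the eigenpairs of $\rho_+$ and $\rho_-$. Put $P_{ab}=p_a|\langle a|b\rangle|^2$ and $Q_{ab}=q_b|\langle a|b\rangle|^2$. Any test between the two equally likely states fails with probability at least $\tfrac14\sum\min(P_{ab},Q_{ab})$ [15].

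Under the distribution proportional to $\sqrt{PQ}$, the variable $\ell=\ln(P/Q)$ has mean zero and variance $\psi''(\tfrac12)$. Jensen's inequality gives

$$\sum\min(P,Q)=e^{\psi(1/2)}\langle e^{-|\ell|/2}\rangle\ge e^{-\eta-\sqrt{2\eta}}.$$

Comparison with the bit test proves the claim. ∎

The limit $y_k\to0$ covers classical lines. Block coding with a cryogenic decoder lies outside this theorem, and is limited instead by Shannon's $k_BT\ln2$ per bit [14].

### Threshold addressing

We now reach the bound of Theorem 2 by making the qubit its own receiver. All qubits share one microwave drive, which carries no instructions. Each also has a flux line ending in a passive low-pass filter with impulse response $h$:

$$H_j=\tfrac12\left[\Omega_x(t)X_j+\Omega_y(t)Y_j+B_j(t)Z_j\right],\qquad B_j=h*(v_j+\xi_j).\tag{2}$$

The address coupling is always on, and $|\Omega|\le\Omega_{\max}$. We measure the gate time by $R=\Omega_{\max}\tau$. The filter adds no noise, and its gain, which includes the mutual inductance, is a design parameter. We first treat the address noise classically, since $\hbar/(\tau k_BT)<10^{-6}$ at 300 K for $\tau\ge100$ ns.

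The shared line is treated quantum mechanically, because many qubits load it. All qubits have frequency $\omega_q$, with $\hbar\omega_q\le k_BT$, and couple to one port at a rate $\gamma$ of our choosing:

$$\dot\rho=-i\Big[\sum_jH_j,\rho\Big]+\gamma(\bar n+1)\mathcal D[S]\rho+\gamma\bar n\,\mathcal D[S^\dagger]\rho,\qquad S=\sum_j\sigma_j^-.\tag{3}$$

Here $\mathcal D$ is the Lindblad dissipator and $\bar n$ is the thermal occupation at the source temperature. The drive power is $\hbar\omega_q|\Omega|^2/4\gamma$ [3].

**Theorem 3.** *Fix $\kappa>0$. For all sufficiently small $\varepsilon$ and all $N\ge\varepsilon^{-1-\kappa}$, the interface (2)–(3) achieves error $\varepsilon$ with $R\le\varepsilon^{-\kappa/4}$ and*

$$E\le k_BT\left[L+O(\sqrt L)\right],$$

*counting both the address pulses and the shared drive. The implied constant may depend on $\kappa$.*

Several ingredients are established. A global drive with local frequency control appears in [16, 17], and composite pulses with flat pass and stop bands in [18, 19]. Quantum signal processing has been used for binary decisions about an oscillator displacement [20].

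The difficulty here is that the noise is a sizeable fraction of the address signal, varies in time and cannot be switched off. Four lemmas deal with this.

**Voting.** For $d\equiv1\pmod4$ and $r=(d+1)/2$, define the majority polynomial

$$W(q)=\sum_{i=r}^d\binom di q^i(1-q)^{d-i}.$$

**Lemma 1.** *There is a sequence of $2d$ "reads" $e^{\mp i\theta Z/2}$, separated by fixed rotations, with the following property. For $x=\pm1$ and $\phi=\theta-x\pi/2$, its infidelity to $G_x$ is at most $\min\{\tfrac23,\tfrac43W(\sin^2\frac\phi2)\}$.*

*Proof.* We use the following form of quantum signal processing ([21], Theorem 3; see also [22]). Let $P$ and $Q$ be complex polynomials, odd of degree at most $d$ and even of degree at most $d-1$ respectively. Suppose $|P(c)|^2+(1-c^2)|Q(c)|^2=1$ on $[-1,1]$. Then $d$ rotations $e^{-i\vartheta Z/2}$, interleaved with fixed $X$ rotations, form a unitary $V(\vartheta)$ that flips the $X$ eigenstates with probability $(1-c^2)|Q(c)|^2$, where $c=\cos(\vartheta/2)$.

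The derivative $W'$ is a positive multiple of $[q(1-q)]^{r-1}$, and $r-1$ is even. So $W$ increases on the whole real line, with $W(0)=0$ and $W(1)=1$. The polynomials $W/q$ and $(1-W)/(1-q)$ are therefore non-negative. They can be written as $|\tilde Q|^2$ and $|\tilde P|^2$, with $\tilde Q$ and $\tilde P$ of degree $(d-1)/2$.

Taking $Q=\tilde Q(1-c^2)$ and $P=c\,\tilde P(1-c^2)$ gives flip probability $W(\sin^2\frac\vartheta2)$. Set $V=V(\theta-\pi/2)$ and $U=V^\dagger G_+V$.

Write $V^\dagger XV=\mathbf n\cdot\boldsymbol\sigma$, so that $n_x=1-2W(\sin^2\frac\vartheta2)$. Using $W(1-q)=1-W(q)$, we find

$$\tfrac12\operatorname{tr}G_x^\dagger U=\tfrac12(1+xn_x)=1-W(\sin^2\tfrac\phi2).$$

The infidelity is $\tfrac23[1-(1-W)^2]$. ∎

We will use two standard bounds: $W(q)\le\binom drq^r$, and $W(q)\le[4q(1-q)]^{d/2}$ for $q\le\tfrac12$.

**Rotating in the presence of noise.** The fixed rotations must work while $B$ is acting. We use the concatenated gates of Khodjasteh, Lidar and Viola [23], and adapt their argument to a smooth classical field.

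**Lemma 2.** *For each $m$ there is a constant $C_m$ with the following property. Every rotation $G$ has a drive of duration $w$ and amplitude at most $C_m/w$ whose propagator is within $C_m(\beta w)^m$ of $G$, up to a phase. This holds whenever $\beta w\le1$ and $|B^{(p)}|\le\beta^{p+1}$ for $0\le p\le m$.*

*Proof.* Say that a drive has order $n$ if its Dyson series, with $B$ Taylor-expanded about the starting time, takes the form

$$G\left[\mathbb 1+w^nA_G+O((\beta w)^{n+1})\right].$$

Here $A_G$ is traceless. It is a homogeneous polynomial of weight $n$ in the derivatives of $B$, with $B^{(p)}$ assigned weight $p+1$. Stretching the drive by a factor $a$ multiplies the leading error by $a^n$. Delaying it by $O(w)$ affects only the remainder.

Three Euler rotations give order one. Given drives of order $n$, form two composite blocks:

- $I_G$ is $G$ stretched by $2^{1/n}$, followed by $G^{-1}$.
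- $G_*$ is $G$, then $G^{-1}$, then $G$.

These implement the identity and $G$, with the same leading error $2A_G+G^{-1}A_{G^{-1}}G$. Apply, in time order,

$$X,\ I_G,\ Y,\ I_G,\ X,\ I_G,\ Y,\ Y,\ X,\ Y,\ X,\ G_*.$$

Each of the three kinds of error occurs once in each of the four Pauli frames. A traceless operator sums to zero over these frames, so this implements $G$ at order $n+1$. Each step lengthens the sequence by a bounded factor, and all bounds are uniform in $G$. Iterating and rescaling time proves the lemma. ∎

**Reading one number many times.** Lemma 1 needs every read to use the same $\theta$, although $B$ changes between reads. We make each read extrapolate $B$ back to one common interval. The tool is a pair of point sets with equal power sums, as in the Prouhet–Tarry–Escott problem.

**Lemma 3.** *Let $\theta=\int_0^\delta B\,dt$, $J=2dm$ and $\Lambda=4^{m+2}J^m\delta$. There are $2d$ successive groups of $m$ intervals in $[0,(J+1)\Lambda]$, with all intervals at least $\Lambda/2$ apart. In each group, a fixed signed sum of the integrals of $B$ equals*

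$$\theta+O\!\left((J\Lambda)^{m+1}\sup|B^{(m)}|\right).$$

*Proof.* Divide the points $\Lambda,2\Lambda,\dots,J\Lambda$ into consecutive groups of $m$. For one group $t_1,\dots,t_m$, let $\Phi(t)=t\prod_i(t-t_i)$.

At $t_i\pm\Lambda/4$, the polynomial $\Phi$ takes opposite signs and has modulus at least $(\Lambda/4)^{m+1}$. This exceeds $\delta(J\Lambda)^m\ge|\Phi(\delta)|$. So $\Phi(t)=\Phi(\delta)$ has a root $t_i'$ within $\Lambda/4$ of each $t_i$.

The sets $\{0,t_i\}$ and $\{\delta,t_i'\}$ are the roots of two monic polynomials of degree $m+1$ that differ by a constant. By Newton's identities, their power sums agree up to degree $m$. Hence

$$\sum_i[F(t_i)-F(t_i')]=F(\delta)-F(0)$$

for every polynomial $F$ of degree at most $m$. Apply this to the Taylor polynomial of $F(t)=\int_0^tB$ and bound the remainder. The required intervals are those between $t_i'$ and $t_i$. ∎

A read consists of free precession during the intervals of one group. An $X$ rotation before and after an interval reverses its sign.

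**Sharing the drive.** The qubits radiate into the shared line and so disturb one another. The next lemma shows that the energy needed to overcome this grows only as $\sqrt N$.

**Lemma 4.** *Suppose (2) has error at most $\varepsilon/2$ with an ideal drive. For a suitable $\gamma$, the dynamics (3) has error at most $\varepsilon$, and the shared energy per qubit is at most*

$$R^2\max\left\{\frac{32k_BT}{N\varepsilon},\ \frac{6\hbar\omega_q}{\sqrt{N\varepsilon}}\right\}.\tag{4}$$

*Proof.* Take

$$\gamma\tau=\min\left\{\frac\varepsilon{64(\bar n+1)},\ \frac{\sqrt\varepsilon}{24\sqrt N}\right\}.$$

The shared energy is at most $\hbar\omega_qR^2/(4\gamma\tau)$. Since $(\bar n+1)\hbar\omega_q\le2k_BT$, this gives (4).

Fix the paths $B_j$ and a pure initial state of qubit 1. Split the dissipator into $\gamma\mathcal D[S]$ and the unital part $\tfrac12\gamma\bar n(\mathcal D[\sum X_j]+\mathcal D[\sum Y_j])$.

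We first show that the register stays close to maximally mixed. Let $\Delta=N\ln2+\operatorname{tr}\rho\ln\rho$, so that $\Delta(0)=\ln2$. Only $\gamma\mathcal D[S]$ can increase $\Delta$. In the eigenbasis of $\rho$,

$$\dot\Delta\le-\gamma\sum_{a,b}|S_{ab}|^2p_b\ln\frac{p_b}{p_a}\le-\gamma\sum_{a,b}|S_{ab}|^2(p_b-p_a)=-\gamma\Big\langle\sum_jZ_j\Big\rangle.$$

The Gibbs inequality states that $\langle A\rangle\le\Delta+\ln(2^{-N}\operatorname{tr}e^A)$. Applying it to multiples of $\sum Z_j$ gives $|\langle\sum Z_j\rangle|\le\sqrt{2N\Delta}$. Thus $\sqrt\Delta\le\sqrt{\ln2}+\gamma\tau\sqrt{N/2}<1$.

Put $X'=\sum_{j>1}X_j$, and define $Y'$ likewise. For $A=X'^2/4N$, the sub-Gaussian bound on a sum of random signs gives $2^{-N}\operatorname{tr}e^A\le\sqrt2$. Hence $\langle X'^2\rangle\le6N$, and the same holds for $Y'$.

Let $\Pi(t)$ project qubit 1 onto the state orthogonal to its evolution under $H_1$ alone, and let $f=\langle\Pi\rangle$. The unital part contributes at most $\gamma\bar n$ to $\dot f$, and the decay of qubit 1 contributes at most $\gamma$. The remaining term is $\langle i[\Pi,K]\rangle$, where $K=\tfrac\gamma4(X_1Y'-Y_1X')$.

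By Cauchy–Schwarz, this term is at most $2\sqrt{f\langle K^2\rangle}$. Therefore

$$\dot f\le\gamma(\bar n+1)+3\gamma\sqrt{Nf}.$$

Integrating from $f(0)=0$ and solving for the maximum of $f$ gives

$$\sqrt f\le\sqrt{\gamma\tau(\bar n+1)}+3\gamma\tau\sqrt N\le\sqrt\varepsilon/4.$$

The square root of the infidelity is a metric. Averaging over states and paths with Minkowski's inequality, the total error is at most $(2^{-1/2}+\tfrac14)^2\varepsilon<\varepsilon$. ∎

**Proof of Theorem 3.** Fix an integer $m>3+8/\kappa$, and set

$$a=L^{-1/2},\qquad\eta=\frac{L+1}{(1-a)^2},\qquad\nu=\varepsilon^{-1/(m-3)},\qquad\delta=\frac\tau\nu,\qquad w=\frac\delta\nu.$$

Let $d$ be the least integer with $d\ge4L^2$ and $d\equiv1\pmod4$. The gate occupies $[-\tau/2,\tau/2]$. Constants below may depend on $m$.

*The address pulse.* Take $h(t)\propto\sin^{m+2}(\pi t/\tau)$ on $[0,\tau]$, and zero elsewhere. Send the matched pulse

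$$v(t)=x\sqrt{\eta k_BT}\;h(-t)/\|h\|_2,$$

which has energy $\eta k_BT$. Pulses for other periods are shifted by multiples of $\tau$, and contribute nothing at $t=0$. So $B(0)$ has mean $xb$, where $b=\sqrt{\eta k_BT}\,\|h\|_2$, and the noise in $B$ has variance $b^2/2\eta$.

Choose the filter gain so that $b\delta=\pi/2$. By Cauchy–Schwarz, the $p$th derivative of the mean of $B$ is $O(b/\tau^p)$. It follows that $\phi=\theta-x\pi/2$ is Gaussian, with

$$\langle\phi\rangle=O(1/\nu),\qquad\operatorname{Var}\phi\le\frac{\pi^2}{8\eta}.\tag{5}$$

*The vote.* If $|\phi|\le\pi/2-a$, then $W\le|\sin\phi|^d\le e^{-da^2/2}\le\varepsilon^2$. For small $\varepsilon$, equation (5) bounds the probability of the opposite case by $e^{-\eta(1-a)^2}=\varepsilon/e$. The ideal sequence of Lemma 1 therefore has error at most $\varepsilon/4+O(\varepsilon^2)$.

*Smoothness of the noise.* Measure time in units of $\tau$ and the noise in units of its standard deviation. Its first $m$ derivatives are then fixed Gaussian processes with continuous paths. Their suprema have Gaussian tails, by the Borell–TIS inequality [24]. Since $\eta\ge L$, there is a constant $K_0$ such that, except with probability $\varepsilon^2$,

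$$|B^{(p)}(t)|\le K_0b/\tau^p\qquad(0\le p\le m,\ |t|\le\tau/2).\tag{6}$$

*The schedule.* The intervals of Lemma 3 fit inside the period, because $J\Lambda/\delta=O(d^{m+1})=o(\nu)$. Leave the drive off during these intervals. Fill every gap with blocks from Lemma 2, of duration between $w$ and $2w$. One block in each gap performs the required rotation, and the rest perform the identity.

Assume (6) and take $\beta=K_0b$, so that $\beta w=O(1/\nu)$. There are at most $\nu^2$ blocks, and their total error in operator norm is $O(\nu^{2-m})=o(\varepsilon)$. The reads add $O(d^{1+(m+1)^2}\nu^{-m})=o(\varepsilon)$. With an ideal drive, the gate error is thus below $\varepsilon/2$.

*The cost.* The drive amplitude is at most $C_m/w$, so we may take $R=C_m\nu^2\le\varepsilon^{-\kappa/4}$. Lemma 4 gives total error at most $\varepsilon$. Since $N\varepsilon\ge\varepsilon^{-\kappa}$, the shared cost (4) is $O(k_BT)$. Finally, $\eta=L+O(\sqrt L)$. ∎

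The same proof selects between any two fixed gates. Up to phases, such a pair can be written as $A\,e^{\mp i\alpha X/2}A'$ with $|\alpha|\le\pi/2$. Replacing $G_+$ by $e^{-i\alpha X/2}$ in Lemma 1 does not increase its error.

**Vacuum fluctuations on the address line.** Zero-point noise does not restore the $1/\varepsilon$ law. We show this for an ideal shared drive and a slower sequence.

**Proposition.** *Let $\xi$ be a quantum thermal field, initially uncorrelated with the qubit. At fixed $\Omega_{\max}$, the same address energy achieves error $\varepsilon$ with $R=O(\varepsilon^{-5})$.*

*Proof.* Keep $\eta$ and $d$, and take $m=4$ in $h$ and $\nu=1/\varepsilon$. Use $2d$ consecutive reads of length $\delta$, starting at $t=0$. Fill the rest of the period with $X$ echo pulses at spacing $O(\delta/\nu)$. At first, let all pulses be instantaneous.

The commutator $[B(t),B(t')]$ is a number. Each read, and each of the two echo stretches, is therefore exactly $e^{\mp iZ\Theta/2}$ up to a phase, with $\Theta$ linear in the field.

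The symmetrised noise spectrum is $\tfrac14\hbar\omega\coth(\hbar\omega/2k_BT)$. The first read $\Theta_1$ is thus Gaussian and obeys (5), up to a relative correction $O((\hbar/\tau k_BT)^2)$ that is negligible here. In root mean square, $B=O(b)$ and $B'=O(b/\tau)$. So every read differs from $\Theta_1$, and each echo angle from zero, by an operator $\Gamma$ of root mean square $O(d/\nu)$.

Remove these differences one at a time, in time order. The preceding factors form a unitary $U(\Theta_1)$ with $\|U'\|\le d$, and $\Gamma U=U\Gamma+[\Gamma,\Theta_1]U'$. The uncertainty relation bounds the commutator by $O(d/\nu)$. Each replacement therefore changes the purified state by $O(d^2/\nu)$, and all of them together by $O(d^3/\nu)$.

Now give the $O(\nu^2)$ pulses width $\delta/\nu^4$. The Heisenberg equation bounds the root mean square of $B(t)$ in the evolving state by

$$O(b)+\tfrac12\int|[B(t),B(t')]|\,dt'=O(b\nu).$$

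Neglecting $B$ during the pulses thus changes the state by $O(1/\nu)$. The total change is $o(\sqrt\varepsilon)$, so the vote estimate above still gives error below $\varepsilon$. The pulse width gives $R=O(\nu^5)$. ∎

### Power and scalability considerations

The construction also gives values at a fixed error. With $\varepsilon$, $\eta$ and $d$ fixed, taking $K_0$ and then $\nu$ large makes the implementation errors as small as desired. Taking $N$ large then does the same for (4). It remains to make the error of the ideal vote less than $\varepsilon/2$.

For five votes, (5) and the sixth Gaussian moment bound this error by

$$\frac43\cdot10\cdot15\left(\frac{\pi^2}{32\eta}\right)^3,$$

which is below $4.9\times10^{-5}$ at $\eta=49.5$. As $d\to\infty$, the bound of Lemma 1 falls to at most $\tfrac23e^{-\eta}$, which is below $3.4\times10^{-5}$ at $\eta=9.9$. Table 1 collects the results.

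| Interface | Drive lines | Flux lines | Energy per gate, $E/k_BT$ | At $\varepsilon=10^{-4}$ |
|---|---|---|---|---|
| Resonant pulses, wired or wireless | 1/qubit or multiplexed | Optional | $\pi^2/(24\varepsilon)$ | $4100$ |
| Any memoryless link (Theorem 1) | Any | Any | $\ge0.16/s_\varepsilon$ | $\ge260$ |
| Threshold addressing, five votes | 1 shared | 1/qubit | $O(\varepsilon^{-1/3})$ | $\le50$ |
| Threshold addressing, many votes | 1 shared | 1/qubit | $L+O(\sqrt L)$ | $\le10$ |
| Any receiver of separate waveforms (Theorem 2) | Any | Any | $\ge L-O(\sqrt L)$ | $\ge4.4$ |

**Table 1.** Launched signal energy per independently selected gate. The threshold-addressing entries hold for sufficiently large $R$ and $N$.

At $\varepsilon=10^{-4}$, the optimum for separately sent instructions lies between $4.4\,k_BT$ and $10\,k_BT$. The upper value is about 400 times below conventional pulses and at least 26 times below every memoryless link. At 300 K it is $4\times10^{-20}$ J, one fifth of the energy quoted in [1] for a single bit switch in energy-efficient SFQ logic.

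Three limitations should be kept in view.

**Speed and size.** The constants in Lemmas 2 and 3 are large. Intrinsic decoherence, omitted here, adds an error of order $\tau/T_2$. We have not shown that the saving can be realised with present coherence times or register sizes.

**Device idealisations.** We assume identical two-level qubits, equally coupled to one Markovian port. The loading of the shared line and the vacuum noise of the address line are each treated quantum mechanically, but not in the same calculation.

**Register state.** Lemma 4 relies on the other qubits being maximally mixed, which random Pauli frames can arrange. It makes no claim about the worst-case entangled inputs of [10].

## Conclusion

We have determined, to leading order, the least signal energy needed to select a qubit's gate with a separate waveform from a thermal source. Memoryless links cost of order $k_BT/\varepsilon$, however they are multiplexed. A passive filter and a shared drive reduce this to $k_BT\ln(1/\varepsilon)$, which no active cryogenic receiver of such waveforms can improve. The main open problem is to find short sequences that keep most of this saving on real, multilevel devices.
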